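\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ram}{\mathcal{R}}
\newcommand{\Cok}{\mathcal{C}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Generating functions and versal openings]{Generating functions and versal openings of finite smooth map-germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we solve the existence problem for versal openings of finite smooth map-germs. This problem asks whether the functions $h$ satisfying $\dd h = \sum_j p_j \,\dd f_j$, which for an equidimensional germ $f$ are the generating functions of its isotropic liftings, form a finitely generated module over the target. Ishikawa proved that they do when $f$ is analytic or has corank at most one. First, we show that the answer is also affirmative for every finite smooth germ on a surface, and we find the exact number of generators for maps of the plane. Next, we construct counterexamples in every source dimension at least three and every corank at least two. Finally, we analyze a family in which both outcomes occur, and we apply the results to remove the simplest corank two singularities of real isotropic surfaces.
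\end{abstract}


\maketitle

\section{Introduction}

In this article, we determine the dimensions and coranks in which every finite smooth map-germ has a versal opening. The answer has two parts. First, we prove that a versal opening exists whenever a certain module of relative differential forms is finite dimensional, and that this condition is automatic on surfaces. Next, we show that in three or more dimensions, an infinitely flat perturbation of a polynomial germ can destroy the existence of a versal opening. Together with the known case of corank one, these results account for all dimensions and coranks.

We begin with some background on generating functions and openings, which will allow us to state the problem and its solution precisely.

\subsection{Background}
A function $h$ on $\R^n$ generates the Lagrangian submanifold $\dd h(\R^n) \subset T^*\R^n$. Singular Lagrangian varieties can be described in a similar way, if one allows $h$ to be multivalued. Fix a smooth map-germ $f \colon (\R^n,0) \to (\R^n,0)$, and consider a lifting $(f,p) \colon \R^n \to T^*\R^n$. This lifting is \emph{isotropic}, i.e., it pulls the symplectic form back to zero, exactly when
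\begin{equation}\label{eqn:opening}
  \dd h = \sum_j p_j \,\dd f_j
\end{equation}
for some function $h$ on the source. We call $h$ a \emph{generating function} of the lifting.

Equation \eqref{eqn:opening} makes sense for any germ $f \colon (\R^n,0) \to (\R^m,0)$. Its solutions $h$ form a module $\Ram_f$ over the smooth functions on the target, called the \emph{ramification module} of $f$. If $h_1, \ldots, h_r \in \Ram_f$, then the germ
\begin{equation*}
  (f,h_1,\ldots,h_r) \colon \R^n \to \R^{m+r}
\end{equation*}
is called an \emph{opening} of $f$. Its differential has the same kernel as that of $f$ at each point, but it may separate the self-intersections of $f$. The opening is \emph{versal} if $1,h_1,\ldots,h_r$ generate $\Ram_f$, so that every other opening is obtained from it by a fiberwise affine map over $\R^m$. For instance, the cusp $(x^2,x^3)$ is a versal opening of the fold $x^2$, and the open swallowtail is a versal opening of Whitney's cusp map.

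This theory was developed by Ishikawa, who applied it to isotropic maps, tangent varieties, and frontals \cite{Is1996,Is2012,Is2013,Is2014,Is2018}; see also Mond \cite{Mo1990} for the related study of deformations that preserve the non-immersive locus. Recall that $f$ is \emph{finite} if its local algebra has finite dimension $\mu(f)$, and that its \emph{corank} is $\dim \ker \dd f(0)$. The basic existence result is the following.

\begin{theorem}[Ishikawa \cite{Is2013,Is2014}]\label{thm:ishikawa}
Let $f \colon (\R^n,0) \to (\R^m,0)$ be a finite smooth germ. If $f$ has corank at most one, or if $f$ is real analytic, then $\Ram_f$ is finitely generated over the ring of smooth function germs on the target. That is, $f$ has a versal opening.
\end{theorem}

This leaves open the case of smooth germs of corank at least two. By the preparation theorem, $\Ram_f$ is always a submodule of a finitely generated module. However, the ring of smooth germs is not Noetherian, so this does not decide the question. Our main result is as follows.

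\begin{theorem}\label{thm:main}
Let $n \leq m$.
\begin{enumerate}
\item If $n \leq 2$, then every finite smooth germ $f \colon (\R^n,0) \to (\R^m,0)$ has a versal opening. When $n = m = 2$, the least possible number of additional components is $\mu(f) - 1$.
\item If $n \geq 3$ and $2 \leq \kappa \leq n$, then there is a finite smooth germ $(\R^n,0) \to (\R^m,0)$ of corank $\kappa$ which has no versal opening. It can be chosen to have the same Taylor series as a polynomial germ.
\end{enumerate}
\end{theorem}

Consequently, the finite germs of source dimension $n$ and corank $\kappa$ all have versal openings if and only if $n \leq 2$ or $\kappa \leq 1$.

\subsection{Organization of the paper}
In Section \ref{sec:modules}, we fix notation and realize $\Ram_f$ as the kernel of the relative differential. We then introduce its cokernel $\Cok_f$, and show that $\Cok_f$ is finite dimensional when the source is a surface.

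In Section \ref{sec:existence}, we compare the openings of a germ with those of an unfolding. The main result of that section, Theorem \ref{thm:finite}, states that a versal opening exists whenever $\Cok_f$ is finite dimensional, and that every formal opening is then the Taylor series of a smooth one. This yields the first part of Theorem \ref{thm:main}. The second part is proved in Section \ref{sec:nonexistence}.

In Section \ref{sec:examples}, we treat two examples. The first is a family of corank two germs, depending on an arbitrary function, for which we decide exactly when a versal opening exists. The second concerns Givental's conjecture on isotropic surfaces.

Two facts from the commutative algebra of formal power series are used along the way. Their proofs are collected in Appendix \ref{app:formal}.

\section{Ramification modules and relative differentials}\label{sec:modules}

\subsection{Finite germs}
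Let $\E_n$ be the ring of smooth function germs at $0 \in \R^n$, with maximal ideal $\m_n$, and let $\Omega_n$ be the module of germs of $1$-forms. A germ is \emph{flat} if its Taylor series at $0$ vanishes. We use a hat to denote Taylor series, and likewise to denote the formal counterpart of any ring or module defined below. By Borel's lemma, the Taylor map $\E_n \to \widehat{\E}_n$ is onto.

A germ $f \colon (\R^n,0) \to (\R^m,0)$ makes each $\E_n$-module into an $\E_m$-module, by $\varphi \cdot h = (\varphi \circ f)\, h$. We write $w$ for the coordinates on the target, and $\m = \m_m$.

\begin{definition}
The germ $f$ is \emph{finite} if $\mu(f) = \dim_\R \E_n / \m\E_n < \infty$.
\end{definition}

We will use three standard properties of a finite germ $f$; see \cite{Ma1966,To1972}.
\begin{enumerate}
\item[(F1)] Every finitely generated $\E_n$-module is finitely generated over $\E_m$ (Malgrange's preparation theorem). The same holds for formal power series.
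\item[(F2)] For each $j$, the ideal $\m^j \E_n$ contains a power of $\m_n$. In particular, it contains all flat germs.
\item[(F3)] If $g \in \E_n$ is flat, then $g / |f|^{2j}$ is smooth and flat for each $j$. This holds because (F2) gives an estimate $|f(x)| \geq c |x|^L$.
\end{enumerate}

\subsection{The relative differential}
We next describe the ramification module as a kernel.

\begin{definition}
Let $\Jac_f \subset \Omega_n$ be the $\E_n$-submodule generated by $\dd f_1, \ldots, \dd f_m$, and let $\Omega_f = \Omega_n / \Jac_f$. The \emph{relative differential}
\begin{equation*}
  \dd_f \colon \E_n \to \Omega_f
\end{equation*}
is the exterior derivative followed by the quotient map. We denote its kernel by $\Ram_f$ and its cokernel by $\Cok_f$.
\end{definition}

Since $\dd(\varphi \circ f) \in \Jac_f$ for all $\varphi \in \E_m$, the map $\dd_f$ is $\E_m$-linear. Hence $\Ram_f$ and $\Cok_f$ are $\E_m$-modules. If $f$ is finite, then $\Cok_f$ is finitely generated, by (F1). Note also that smooth changes of coordinates in the source and target do not affect whether $\Ram_f$ is finitely generated.

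\begin{example}\label{ex:corankOne}
If $f$ has corank at most one, then in suitable coordinates $\Jac_f$ contains $\dd x_1, \ldots, \dd x_{n-1}$. Each class in $\Omega_f$ is then represented by a form $g \,\dd x_n$, and integrating in $x_n$ shows that $\Cok_f = 0$.

By contrast, $\Cok_f \neq 0$ whenever $f$ has corank at least two. To see this, choose coordinates such that $\partial_1$ and $\partial_2$ lie in $\ker \dd f(0)$. The linear functional $\eta \mapsto (\dd\eta)_0(\partial_1,\partial_2)$ vanishes on exact forms and on $\Jac_f$, but not on $x_1 \,\dd x_2$.
\end{example}

On a surface, the module $\Cok_f$ need not vanish, but it is always small.

\begin{lemma}\label{lem:surface}
If $f \colon (\R^n,0) \to (\R^m,0)$ is finite and $n \leq 2$, then $\dim_\R \Cok_f < \infty$.
\end{lemma}

\begin{proof}
For each $j$, we have
\begin{equation*}
  \Cok_f / \m^j \Cok_f = \Omega_n \big/ \bigl( \Jac_f + \dd\E_n + \m^j \Omega_n \bigr).
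\end{equation*}
By (F2), the denominator contains all flat forms. The Taylor map therefore identifies this quotient with $\widehat{\Cok}_f / \widehat{\m}^j \widehat{\Cok}_f$. Lemma \ref{lem:formalCokernel} shows that $\widehat{\Cok}_f$ is finite dimensional, so the dimensions of these quotients are bounded. Thus $\m^j \Cok_f = \m^{j+1} \Cok_f$ for some $j$. Both $\m$ and $\Cok_f$ are finitely generated, so $\m^j \Cok_f$ is as well, and Nakayama's lemma gives $\m^j \Cok_f = 0$.
\end{proof}

\section{Existence of versal openings}\label{sec:existence}

\subsection{Extending openings to an unfolding}
An \emph{unfolding} of $f$ is a smooth germ
\begin{equation*}
  F \colon (\R^n \times \R^k,0) \to (\R^m \times \R^k,0), \qquad F(x,u) = \bigl( f_u(x), u \bigr),
\end{equation*}
with $f_0 = f$. It has the same local algebra as $f$, so it is finite whenever $f$ is. Let $\rho$ denote restriction to $u = 0$, on either the source or the target, and let $(u)$ be the ideal generated by $u_1, \ldots, u_k$.

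The forms $\dd u_i$ lie in $\Jac_F$. Therefore $\Omega_F$ is the module of forms $\sum_i g_i(x,u) \,\dd x_i$, taken modulo the $x$-differentials of the components of $f_u$. Hadamard's lemma now gives
\begin{equation}\label{eqn:baseChange}
  \Omega_F / (u)\Omega_F \cong \Omega_f, \qquad \Cok_F / (u)\Cok_F \cong \Cok_f,
\end{equation}
and we have $\rho(\Ram_F) \subset \Ram_f$.

In corank at most one, this inclusion is an equality, as shown by Ishikawa \cite{Is2012}. In higher corank, an opening of $f$ need not extend to $F$. The following lemma shows that the failure is controlled by $\Cok_f$.

\begin{lemma}\label{lem:extension}
Let $F$ be an unfolding of a finite germ $f$. If $\varphi \in \E_m$ annihilates $\Cok_f$, then there is an integer $s \geq 1$ such that
\begin{equation*}
  \varphi^s \cdot \Ram_f \subset \rho(\Ram_F).
\end{equation*}
\end{lemma}

\begin{proof}
Regard $\varphi$ as a function of $(w,u)$ which is independent of $u$. By \eqref{eqn:baseChange}, we have $\varphi \cdot \Cok_F \subset (u)\Cok_F$. Since $\Cok_F$ is finitely generated over $\E_{m+k}$, the Cayley--Hamilton theorem \cite[Theorem 2.1]{Ma1986} provides an element
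\begin{equation*}
  \Phi = \varphi^s + c_1 \varphi^{s-1} + \cdots + c_s, \qquad c_i \in (u),
\end{equation*}
which annihilates $\Cok_F$. Note that $\rho(\Phi) = \varphi^s$.

Now let $h \in \Ram_f$, and regard $h$ as a function of $(x,u)$ which is independent of $u$. By \eqref{eqn:baseChange}, we may write $\dd_F h = \sum_i u_i \eta_i$ with $\eta_i \in \Omega_F$. By the choice of $\Phi$, there are $g_i \in \E_{n+k}$ such that $\Phi \cdot \eta_i = \dd_F g_i$. Because $\dd_F$ is $\E_{m+k}$-linear,
\begin{equation*}
  \dd_F \Bigl( \Phi \cdot h - \sum_i u_i g_i \Bigr) = \sum_i u_i \bigl( \Phi \cdot \eta_i - \dd_F g_i \bigr) = 0 .
\end{equation*}
Hence $\Phi \cdot h - \sum_i u_i g_i$ lies in $\Ram_F$, and its restriction to $u = 0$ is $\varphi^s \cdot h$.
\end{proof}

To apply this lemma, we need an unfolding whose ramification module is known to be finitely generated. This is supplied by the theory of stable maps.

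\begin{theorem}[Mather \cite{Ma1968,Ma1969}]\label{thm:mather}
Every finite smooth germ has a stable unfolding. Every stable germ is finitely determined, and so becomes polynomial after smooth changes of coordinates in the source and target.
\end{theorem}

\begin{corollary}\label{cor:unfolding}
Every finite smooth germ $f$ has an unfolding $F$ such that $\rho(\Ram_F)$ is a finitely generated $\E_m$-module.
\end{corollary}

\begin{proof}
Take $F$ to be stable. By Theorem \ref{thm:mather} and the analytic case of Theorem \ref{thm:ishikawa}, the module $\Ram_F$ is finitely generated over $\E_{m+k}$. The restrictions of its generators generate $\rho(\Ram_F)$ over $\E_m$.
\end{proof}

\subsection{Finite generation}
We are now ready to prove the main result of this section. Up to flat terms, finitely many openings suffice because the ring of formal power series is Noetherian. The flat terms are divisible by high powers of $|f|^2$, and so they extend to the unfolding. To carry out this division inside $\Ram_f$, we must keep track of the coefficients $p$ in \eqref{eqn:opening} along with the function $h$.

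\begin{theorem}\label{thm:finite}
Let $f \colon (\R^n,0) \to (\R^m,0)$ be a finite smooth germ such that $\dim_\R \Cok_f < \infty$. Then:
\begin{enumerate}
\item the $\E_m$-module $\Ram_f$ is finitely generated;
\item the Taylor map $\Ram_f \to \widehat{\Ram}_f$ is onto.
\end{enumerate}
\end{theorem}

\begin{proof}
By Nakayama's lemma, a power of $\m$ annihilates $\Cok_f$. Fix $L$ such that $|w|^{2L} \cdot \Cok_f = 0$.

To prove (1), consider the set of pairs
\begin{equation*}
  \mathcal{M} = \Bigl\{ (h,p) \in \E_n \oplus (\E_n)^m \;\Bigm|\; \dd h = \sum_j p_j \,\dd f_j \Bigr\} .
\end{equation*}
By the Leibniz rule, the formula
\begin{equation}\label{eqn:action}
  \varphi \cdot (h,p) = \bigl( (\varphi \circ f)\, h,\ (\varphi \circ f)\, p + h \, (\nabla\varphi) \circ f \bigr)
\end{equation}
defines an $\E_m$-module structure on $\E_n \oplus (\E_n)^m$, for which $\mathcal{M}$ is a submodule. The projection $(h,p) \mapsto h$ is $\E_m$-linear and maps $\mathcal{M}$ onto $\Ram_f$.

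The same formula makes $\widehat{\E}_n \oplus (\widehat{\E}_n)^m$ into an $\widehat{\E}_m$-module. It has the submodule $0 \oplus (\widehat{\E}_n)^m$ with quotient $\widehat{\E}_n$, both carrying their usual module structures. It is therefore finitely generated, by (F1), and hence Noetherian. By Borel's lemma, the Taylor series of the elements of $\mathcal{M}$ form a submodule of it. Choose
\begin{equation*}
  (h_1,p^1), \ldots, (h_r,p^r) \in \mathcal{M}
\end{equation*}
whose Taylor series generate this submodule.

Next, choose $F$ as in Corollary \ref{cor:unfolding}. By Lemma \ref{lem:extension}, there is an $N$ such that
\begin{equation}\label{eqn:power}
  |w|^{2N} \cdot \Ram_f \subset \rho(\Ram_F).
\end{equation}
We claim that
\begin{equation}\label{eqn:generation}
  \Ram_f = \rho(\Ram_F) + \E_m \cdot h_1 + \cdots + \E_m \cdot h_r .
\end{equation}
Let $(h,p) \in \mathcal{M}$. After subtracting an $\E_m$-linear combination of the pairs $(h_i,p^i)$, we may assume that $h$ and $p$ are both flat. By (F3), the function $h' = h / |f|^{2N}$ is smooth. Moreover,
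\begin{equation}\label{eqn:division}
  \dd h' = \sum_j \left( \frac{p_j}{|f|^{2N}} - \frac{2N f_j h}{|f|^{2N+2}} \right) \dd f_j ,
\end{equation}
and the coefficients on the right are smooth, again by (F3). Thus $h' \in \Ram_f$, and \eqref{eqn:power} shows that $h = |w|^{2N} \cdot h'$ lies in $\rho(\Ram_F)$. This proves \eqref{eqn:generation}, and (1) follows.

To prove (2), let $\widehat{h} \in \widehat{\Ram}_f$, with formal coefficients $\widehat{p}$. Choose smooth germs $h$ and $p$ having these Taylor series, so that the form
\begin{equation*}
  \eta = \dd h - \sum_j p_j \,\dd f_j
\end{equation*}
is flat. For each $\ell$, the form $\eta / |f|^{2\ell}$ is $|f|^{2L}$ times a smooth form, by (F3). Its class in $\Cok_f$ is therefore zero, so its class in $\Omega_f$ equals $\dd_f g_\ell$ for some $g_\ell \in \E_n$. It follows that
\begin{equation*}
  h - |f|^{2\ell} g_\ell \in \Ram_f .
\end{equation*}
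Let $T \subset \widehat{\E}_n$ be the $\widehat{\E}_m$-submodule consisting of the Taylor series of elements of $\Ram_f$. We have shown that $\widehat{h} \in T + \widehat{\m}^{2\ell} \widehat{\E}_n$ for every $\ell$. Applying Krull's intersection theorem \cite[\S8]{Ma1986} to the finitely generated module $\widehat{\E}_n / T$, we conclude that $\widehat{h} \in T$.
\end{proof}

\begin{remark}
By Example \ref{ex:corankOne}, Theorem \ref{thm:finite} includes the corank one case of Theorem \ref{thm:ishikawa}. Only the analytic case of that theorem was used in the proof.
\end{remark}

\subsection{Germs on surfaces}
Combining these results, we obtain the first part of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:surfaces}
Let $f \colon (\R^n,0) \to (\R^m,0)$ be a finite smooth germ with $n \leq 2$. Then $f$ has a versal opening, and every element of $\widehat{\Ram}_f$ is the Taylor series of an element of $\Ram_f$. If $n = m = 2$, then the least number of additional components in a versal opening is $\mu(f) - 1$.
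\end{theorem}

\begin{proof}
The first two assertions follow from Lemma \ref{lem:surface} and Theorem \ref{thm:finite}.

Suppose that $n = m = 2$, and let $h \in \Ram_f$ be flat, with coefficients $p$. Then $\widehat{p}_1 \,\dd\widehat{f}_1 + \widehat{p}_2 \,\dd\widehat{f}_2 = 0$. The Jacobian determinant of $\widehat{f}$ is nonzero by Lemma \ref{lem:formalFree}, so $p$ is also flat. Taking $N = 1$ in \eqref{eqn:division}, we see that $h \in \m\Ram_f$. Thus the kernel of the surjection $\Ram_f \to \widehat{\Ram}_f$ lies in $\m\Ram_f$, and consequently
\begin{equation*}
  \Ram_f / \m\Ram_f \cong \widehat{\Ram}_f / \widehat{\m}\widehat{\Ram}_f .
\end{equation*}
By Lemma \ref{lem:formalFree}, this vector space has dimension $\mu(f)$. Since $\Ram_f$ is finitely generated, Nakayama's lemma says that a set of elements generates $\Ram_f$ if and only if it spans this quotient. Finally, the class of $1$ is nonzero, because all elements of $\m\Ram_f$ vanish at the origin. Exactly $\mu(f) - 1$ further generators are therefore needed.
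\end{proof}

\section{Germs without versal openings}\label{sec:nonexistence}

\subsection{A third-order obstruction}
The function $x^3$ belongs to the ramification module of $(x^2,y^2)$, but not to that of $(x^2 + ay, y^2)$ for any constant $a \neq 0$. We will exploit this by letting $a$ depend on the remaining coordinates.

\begin{lemma}\label{lem:obstruction}
Let $t \in \R^{n-2}$, and consider a germ of the form
\begin{equation*}
  f(x,y,t) = \bigl( x^2 + a(t)\, y,\ y^2,\ g(t) \bigr), \qquad g \colon (\R^{n-2},0) \to (\R^{m-2},0).
\end{equation*}
For $h \in \Ram_f$, define $\lambda(h) \in \E_{n-2}$ by $\lambda(h)(t) = h_{xxx}(0,0,t)$. Then
\begin{equation*}
  a \, \lambda(h) = 0, \qquad \lambda(\varphi \cdot h)(t) = \varphi\bigl(0,0,g(t)\bigr) \, \lambda(h)(t),
\end{equation*}
for all $h \in \Ram_f$ and $\varphi \in \E_m$.
\end{lemma}

\begin{proof}
The $\dd x$ and $\dd y$ components of \eqref{eqn:opening} are
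\begin{equation*}
  h_x = 2x p_1, \qquad h_y = a p_1 + 2y p_2 .
\end{equation*}
At $x = y = 0$, the first equation gives
\begin{equation*}
  h_x = 0, \qquad h_{xy} = 0, \qquad h_{xxx} = 4 \, \partial_x p_1,
\end{equation*}
while the second gives $h_{xy} = a \, \partial_x p_1$. Hence $a \, \lambda(h) = 0$.

Next, the function $\psi = \varphi \circ f$ is even in $x$, so $\psi_x$ and $\psi_{xxx}$ vanish at $x = 0$. At $x = y = 0$, we therefore have
\begin{equation*}
  (\psi h)_{xxx} = \psi h_{xxx} + 3 \psi_{xx} h_x = \psi h_{xxx},
\end{equation*}
which is the second identity.
\end{proof}

\subsection{Counterexamples in every corank}
Lemma \ref{lem:obstruction} relates $\Ram_f$ to the annihilator of $a$. It is classical that the annihilator of a smooth germ need not be finitely generated, and this leads to the second part of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:counterexample}
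Let $3 \leq n \leq m$ and $2 \leq \kappa \leq n$. Choose $e_1, \ldots, e_{n-2} \in \{1,2\}$, with exactly $\kappa - 2$ of them equal to $2$. Let $a(\tau) = \exp(-1/\tau)$ for $\tau > 0$, and $a(\tau) = 0$ for $\tau \leq 0$. Then
\begin{equation*}
  f(x,y,t) = \bigl( x^2 + a(t_1)\, y,\ y^2,\ t_1^{e_1}, \ldots, t_{n-2}^{e_{n-2}},\ 0, \ldots, 0 \bigr)
\end{equation*}
is a finite germ $(\R^n,0) \to (\R^m,0)$ of corank $\kappa$, and it has no versal opening.
\end{theorem}

\begin{proof}
Since $a$ is flat, $a(t_1)$ is divisible by $t_1^{e_1}$. The components of $f$ therefore generate the ideal $(x^2, y^2, t_1^{e_1}, \ldots, t_{n-2}^{e_{n-2}})$. Hence $f$ is finite, and it has corank $\kappa$.

Let $I \subset \E_1$ be the ideal of germs which vanish for $\tau \geq 0$. For $h \in \Ram_f$, let $\lambda_1(h)$ be the restriction of $\lambda(h)$ to the $t_1$-axis. By Lemma \ref{lem:obstruction}, we have $\lambda_1(h) \in I$.

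Conversely, let $\chi \in I$, and set $h = \chi(t_1) \, x^3 / 6$. Since $\chi a = \chi a' = 0$, we have $\chi \,\dd f_1 = 2 \chi x \,\dd x$. Therefore,
\begin{equation*}
  \dd h = \frac{\chi x}{4} \,\dd f_1 + \frac{x^3}{6} \, \frac{\chi'}{e_1 t_1^{e_1 - 1}} \,\dd f_3 .
\end{equation*}
The last coefficient is smooth, because $\chi$ is flat. Thus $h \in \Ram_f$ and $\lambda_1(h) = \chi$, which shows that $\lambda_1(\Ram_f) = I$.

Suppose now that $h_1, \ldots, h_r$ generate $\Ram_f$. The second identity of Lemma \ref{lem:obstruction} then implies that $\lambda_1(h_1), \ldots, \lambda_1(h_r)$ generate the ideal $I$. However, $I = \m_1 I$, since $\chi / \tau \in I$ whenever $\chi \in I$. Nakayama's lemma would then force $I = 0$, which is false.
\end{proof}

\begin{remark}
This germ has the same Taylor series as the polynomial germ obtained by setting $a = 0$, which does have a versal opening. The existence of a versal opening thus cannot be read off from the Taylor series. This completes the proof of Theorem \ref{thm:main}.
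\end{remark}

\section{Examples}\label{sec:examples}

\subsection{A family of corank two germs}
In the simplest case of the construction above, Lemma \ref{lem:obstruction} gives the only obstruction. Let $a \in \m_k$ be arbitrary, and let
\begin{equation*}
  f(x,y,t) = \bigl( x^2 + a(t)\, y,\ y^2,\ t \bigr), \qquad t \in \R^k .
\end{equation*}
These germs are induced from a stable umbilic. For the versal openings of the stable germs $(\R^4,0) \to (\R^4,0)$ themselves, see \cite{Is2014}.

\begin{theorem}\label{thm:family}
The germ $f$ has a versal opening if and only if either $a = 0$ or $a$ is not a zero divisor in $\E_k$.
\end{theorem}

\begin{proof}
Consider the unfolding
\begin{equation*}
  F(x,y,t,u) = \bigl( x^2 + s y,\ y^2,\ t,\ u \bigr), \qquad s = a(t) + u .
\end{equation*}
It is polynomial in the coordinates $(t,s)$, so $\rho(\Ram_F)$ is finitely generated by Theorem \ref{thm:ishikawa}. We first show that
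\begin{equation}\label{eqn:family}
  \Ram_f = \rho(\Ram_F) + \Ann(a) \, x^3 ,
\end{equation}
where $\Ann(a) \subset \E_k$ is the annihilator of $a$.

The module $\Omega_F$ is generated by $\dd x$ and $\dd y$, subject to the relations
\begin{equation*}
  2x \,\dd x + s \,\dd y = 0, \qquad y \,\dd y = 0 .
\end{equation*}
Modulo the maximal ideal of the target, it is spanned by $\dd x$, $\dd y$, $y \,\dd x$, and $\eta_0 = x \,\dd y$. Since $\dd x$, $\dd y$, and $y \,\dd x + x \,\dd y$ are exact, Nakayama's lemma shows that $\eta_0$ generates $\Cok_F$. The relations also give
\begin{equation}\label{eqn:relations}
  s \eta_0 = \dd_F \bigl( -\tfrac{2}{3} x^3 \bigr), \qquad y^2 \eta_0 = 0, \qquad (x^2 + sy) \, \eta_0 = \dd_F ( x^3 y ) .
\end{equation}
Hence every class in $\Cok_F$ has the form $\chi(t) \, \eta_0$. The function $\chi$ is unique. Indeed, the map
\begin{equation*}
  P \,\dd x + Q \,\dd y \mapsto ( Q_x - P_y ) \big|_{x = y = s = 0}
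\end{equation*}
vanishes on exact forms and on multiples of both relations, and it sends $\chi \eta_0$ to $\chi$.

If $a \chi = 0$, then the first identity in \eqref{eqn:relations} shows that $\chi x^3 \in \Ram_f$. Conversely, let $h \in \Ram_f$. By \eqref{eqn:baseChange}, we may write
\begin{equation*}
  \dd_F h = u \, \bigl( \chi(t) \, \eta_0 + \dd_F g \bigr)
\end{equation*}
for some $\chi$ and $g$. Since $u = s - a$, it follows that
\begin{equation*}
  \dd_F \bigl( h - u g + \tfrac{2}{3} \chi x^3 \bigr) = - a \chi \, \eta_0 .
\end{equation*}
The class of the right-hand side in $\Cok_F$ is thus zero, so $a \chi = 0$. The function in parentheses therefore lies in $\Ram_F$, and restricting to $u = 0$ proves \eqref{eqn:family}.

If $a = 0$, or if $a$ is not a zero divisor, then $\Ann(a)$ is $\E_k$ or $0$. In either case, \eqref{eqn:family} shows that $\Ram_f$ is finitely generated.

Otherwise, both $a$ and $\Ann(a)$ are nonzero. Each $\chi \in \Ann(a)$ vanishes on the open set $\{ a \neq 0 \}$, whose closure contains the origin. Hence $\chi$ is flat, and $\chi / |t|^2 \in \Ann(a)$. Thus $\Ann(a) = \m_k \Ann(a)$, so $\Ann(a)$ is not finitely generated. By Lemma \ref{lem:obstruction} and \eqref{eqn:family}, we have $\lambda(\Ram_f) = \Ann(a)$, and generators of $\Ram_f$ map to generators of this ideal. Therefore $\Ram_f$ is not finitely generated.
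\end{proof}

\begin{example}
Take $k = 1$ and $a(t) = \exp(-1/t^2)$. Then $f$ has a versal opening, by Theorem \ref{thm:family}. On the other hand, $x^3$ lies in $\widehat{\Ram}_f$, while $\lambda(h) = 0$ for every $h \in \Ram_f$. In dimension three, a formal opening may therefore fail to come from a smooth one, even when a versal opening exists.
\end{example}

\subsection{Isotropic surfaces}
Givental \cite{Gi1986} conjectured that an isotropic map from a surface to a symplectic $4$-manifold can be approximated by isotropic maps whose only non-immersive points are open Whitney umbrellas. Ishikawa \cite{Is1992} proved that this holds, in the $C^\infty$ topology, for maps having corank at most one everywhere. We do not settle the conjecture here, but Theorem \ref{thm:surfaces} allows us to treat the simplest points of corank two.

\begin{corollary}\label{cor:isotropic}
Let $g \colon \Sigma \to (M,\omega)$ be a smooth isotropic map from a closed surface to a symplectic $4$-manifold. Suppose that, at each point where $\dd g = 0$, the quadratic term of $g$ has no nonzero complex root. Then $g$ is a $C^\infty$ limit of isotropic maps whose only non-immersive points are open Whitney umbrellas.
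\end{corollary}

\begin{proof}
By Euler's identity, the points where $\dd g = 0$ are isolated. By Ishikawa's theorem, it suffices to remove each of them by an arbitrarily small isotropic perturbation, supported near that point.

In Darboux coordinates, write the quadratic term of $g$ as $v_1 x^2 + v_2 xy + v_3 y^2$. The lowest-order part of the equation $g^*\omega = 0$ is
\begin{equation*}
  2\omega(v_1,v_2) \, x^2 + 4\omega(v_1,v_3) \, xy + 2\omega(v_2,v_3) \, y^2 = 0 ,
\end{equation*}
so $v_1, v_2, v_3$ lie in a Lagrangian plane. After a linear symplectic change of coordinates, we thus have $g = (q,p)$, where the quadratic term $q^0$ of $q$ is a pair of coprime forms. In particular, $q$ is finite, and $\dd q \neq 0$ on a punctured neighborhood of the origin.

Consider the linear operator
\begin{equation*}
  L_q(p') = \dd p'_1 \wedge \dd q_1 + \dd p'_2 \wedge \dd q_2 .
\end{equation*}
Over $\mathbb{C}$, linear changes of coordinates take $q^0$ to $(x^2,y^2)$, for which
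\begin{equation*}
  L_{q^0}(p') = \bigl( 2y \, \partial_x p'_2 - 2x \, \partial_y p'_1 \bigr) \,\dd x \wedge \dd y .
\end{equation*}
For each $j \geq 1$, the operator $L_{q^0}$ therefore maps pairs of homogeneous polynomials of degree $j$ onto the $2$-forms with coefficient of degree $j$. Surjectivity is unaffected by complexification, so this also holds over $\R$. For $j = 1$, the kernel has dimension two.

Starting from a nonzero element of this kernel and correcting it degree by degree, we obtain a formal solution of $L_q(p') = 0$ with nonzero linear part. The formal $1$-form $p' \cdot \dd q$ is closed, so it has a primitive in $\widehat{\Ram}_q$. By Theorem \ref{thm:surfaces}, this primitive is the Taylor series of some $h \in \Ram_q$. Since the Jacobian of $\widehat{q}$ is nonzero, the smooth coefficients of $h$ have the prescribed Taylor series. We again denote them by $p'$.

Finally, let $\chi$ be a cutoff function on $\R^2$ which equals $1$ near the origin. Since the origin is isolated in $q^{-1}(0)$, we may choose $\chi$ so that $\chi \circ q$ has compact support in a given small neighborhood of the origin. By \eqref{eqn:action}, the function $\chi \cdot h$ is the generating function of the lifting $(q,p'')$, where
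\begin{equation*}
  p'' = (\chi \circ q) \, p' + h \, (\nabla\chi) \circ q .
\end{equation*}
Hence $(q, p + \varepsilon p'')$ is an isotropic perturbation of $g$, supported in that neighborhood. For $\varepsilon \neq 0$, its differential is nonzero at the origin, since $\dd p'(0) \neq 0$. It is also nonzero elsewhere in the neighborhood, since $\dd q \neq 0$ there.
\end{proof}

\section{Conclusion}

\subsection{Summary of results}
We have shown that finite dimensionality of the cokernel $\Cok_f$ implies both the existence of a versal opening and the smooth realizability of formal openings. This applies to every finite germ on a surface, with no assumption of analyticity or finite determinacy. For maps of the plane, the number of generators of $\Ram_f$ equals the multiplicity of $f$.

In higher dimensions, the locus of corank two may be a curve or larger, and the ramification module then records how this locus varies. We used this to map $\Ram_f$ onto an ideal of flat functions, obtaining germs without versal openings in all remaining dimensions and coranks.

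\subsection{Future directions}
The germs in Theorem \ref{thm:counterexample} are infinitely degenerate. It is natural to ask whether, in each pair of dimensions, the germs without versal openings are contained in a set of infinite codimension. Lemma \ref{lem:extension} suggests approaching this through the module $\Cok_F$ of a stable unfolding.

It would also be interesting to extend Corollary \ref{cor:isotropic} to more degenerate points. Theorem \ref{thm:surfaces} reduces the construction of generating functions for a finite Lagrangian projection to formal algebra, but we do not know whether there are always enough of them to simplify the singularity.

\appendix

\section{Formal relative differentials}\label{app:formal}

In this appendix, we prove the two statements about formal power series that were used above. We refer to Matsumura \cite{Ma1986} for the commutative algebra.

Let $B = \R[[x_1,\ldots,x_n]]$, let $q_1, \ldots, q_n$ be a system of parameters in $B$, and let $A = \R[[q_1,\ldots,q_n]] \subset B$. Then $B$ is a free $A$-module, of finite rank $\dim_\R B/(q)$. Moreover, the module
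\begin{equation*}
  \Omega = \Bigl( \bigoplus_i B \,\dd x_i \Bigr) \Big/ \sum_j B \,\dd q_j
\end{equation*}
is the module of K\"ahler differentials of $B$ over $A$. The fraction field of $B$ is a finite separable extension of that of $A$, so $\Omega$ is a torsion $A$-module. In particular, the Jacobian determinant of $q$ is nonzero.

\subsection{The cokernel}
The relative differential is onto in codimension one, which gives the following.

\begin{lemma}\label{lem:formalCokernel}
If $f \colon (\R^n,0) \to (\R^m,0)$ is finite and $n \leq 2$, then $\widehat{\Cok}_f$ is finite dimensional.
\end{lemma}

\begin{proof}
The components of $\widehat{f}$ generate an ideal of finite codimension in $B$. Since $\R$ is infinite, we can choose $n$ real linear combinations $q_1, \ldots, q_n$ of them which form a system of parameters. Then $\widehat{\Cok}_f$ is a quotient of the finitely generated $A$-module $\Omega / \dd B$. It suffices to show that this module vanishes after localizing at each nonmaximal prime $\mathfrak{p} \subset A$.

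For $\mathfrak{p} = 0$, this holds because $\Omega$ is torsion. Since $n \leq 2$, any other nonmaximal prime has height one. The ring $B_{\mathfrak{p}} = B \otimes_A A_{\mathfrak{p}}$ is then a semilocal normal domain of dimension one, and hence a principal ideal domain. Let $\sigma$ generate its Jacobson radical.

The quotient $B_{\mathfrak{p}} / (\sigma)$ is a product of finite separable extensions of the residue field of $A_{\mathfrak{p}}$, so its module of differentials over $A_{\mathfrak{p}}$ vanishes. The conormal sequence gives $\Omega_{\mathfrak{p}} = B_{\mathfrak{p}} \,\dd\sigma + \sigma \Omega_{\mathfrak{p}}$. By Nakayama's lemma, $\Omega_{\mathfrak{p}} = B_{\mathfrak{p}} \,\dd\sigma$.

For $b \in B_{\mathfrak{p}}$ and $i \geq 0$, we have
\begin{equation*}
  \dd \bigl( b \sigma^{i+1} \bigr) \equiv (i+1) \, b \sigma^i \,\dd\sigma \pmod{\sigma^{i+1} \Omega_{\mathfrak{p}}} .
\end{equation*}
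By induction, $\Omega_{\mathfrak{p}} = \dd B_{\mathfrak{p}} + \sigma^i \Omega_{\mathfrak{p}}$ for all $i$. Since $\Omega_{\mathfrak{p}}$ is a finitely generated torsion module, it is annihilated by a power of $\sigma$. Therefore $\Omega_{\mathfrak{p}} = \dd B_{\mathfrak{p}}$.
\end{proof}

\subsection{The kernel}
For maps of the plane, the formal ramification module is as simple as possible.

\begin{lemma}\label{lem:formalFree}
If $f \colon (\R^2,0) \to (\R^2,0)$ is finite, then the Jacobian determinant of $\widehat{f}$ is nonzero, and $\widehat{\Ram}_f$ is a free $\widehat{\E}_2$-module of rank $\mu(f)$.
\end{lemma}

\begin{proof}
Take $q = \widehat{f}$. The first assertion was noted above. It implies that $\Omega$ is the cokernel of an injective map $B^2 \to B^2$. By the Auslander--Buchsbaum formula, $\Omega$ is either zero or has depth at least one over $B$. It therefore has no nonzero element annihilated by a power of the maximal ideal of $B$. The same is true with $A$ in place of $B$, since $(q)$ contains a power of the maximal ideal of $B$.

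Consequently, the $A$-submodule $\dd B \subset \Omega$ is either zero or has depth at least one. Its projective dimension over $A$ is thus at most one. The exact sequence
\begin{equation*}
  0 \to \widehat{\Ram}_f \to B \to \dd B \to 0
\end{equation*}
now shows that $\widehat{\Ram}_f$ is free. Since $\dd B$ is torsion, the rank of $\widehat{\Ram}_f$ equals that of $B$, which is $\mu(f)$.
\end{proof}

\end{document}
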